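\documentclass[preprint,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\del}{\partial}

\begin{document}

\title{Five rigid phases of first-order gravity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First-order gravity has solutions whose vielbein is not invertible. In four dimensions this sector has been assigned three local degrees of freedom. Here we determine its canonical content for every rank of the vielbein, in every dimension $D\geq4$ and for any cosmological constant. Exactly five coranks, $0$ to $4$, contain rigid solutions, near which all solutions have the same rank. These phases carry $D(D-3)/2$, $D(D-3)/2+1$, $0$, $0$ and $0$ local degrees of freedom. At corank one, torsion removes the Hamiltonian constraint locally for every causal type. For spacelike data it does so globally, except in $D=5$, where the Euler characteristic of space is an obstruction. In $D=4$ the resulting phase space is that of the Husain-Kucha\v{r} model. Finally, in solutions with spacelike slices the ADM energy density is conserved pointwise even when the rank changes. A degenerate region can become an Einstein spacetime precisely where this density vanishes identically.
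\end{abstract}

\maketitle

\section{Introduction}

The Hilbert-Palatini action is polynomial in the vielbein, so its field equations remain meaningful where the metric degenerates. Solutions of this kind were found by Tseytlin \cite{tseytlin} and were related to topology change by Horowitz \cite{horowitz}. The vanishing tetrad has been considered as a ground state \cite{giddings}. Kaul and Sengupta studied the four-dimensional solutions with one or more null eigenvalues, which generically have torsion in vacuum \cite{kaul1,kaul2}. Five-dimensional solutions with one null eigenvalue appear in \cite{dark}. Ashtekar's equations have a different degenerate extension, whose sectors were analyzed in \cite{jacobson}.

The work closest to ours is Sengupta's Hamiltonian analysis of the phase $\det e=0$ in four dimensions \cite{sengupta}. It finds three local degrees of freedom, against two in Einstein gravity, and shows that for vanishing lapse the Hamiltonian constraint can be solved for a component of the torsion. It asks whether this phase is related to the Husain-Kucha\v{r} model \cite{hk}, and whether an Einsteinian phase can be reached from it. Subsequent work has examined limits of the theory: degenerate scaling limits of the constraints \cite{limit}, and Carrollian limits of the Holst action, one of which yields the Husain-Kucha\v{r} model \cite{carroll}.

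The condition $\det e=0$, however, covers several ranks and causal types, and these need not have the same canonical content. Moreover, a count made on a singular subset of phase space need not describe the solutions around that subset \cite{golovnev}. One should therefore ask which degenerate sectors are open in the space of all solutions.

We address both issues in every dimension $D\geq4$. Let $c=D-\operatorname{rank}e$ be the corank. Call a solution rigid on a compact set if all solutions sufficiently close to it there in the $C^1$ norm have the same corank. Our results are:
\begin{center}
\begin{tabular}{l|cccc}
corank $c$ & $0$ & $1$ & $2,3,4$ & $\geq5$\\ \hline
local degrees of freedom~ & ~$\frac12D(D-3)$~ & ~$\frac12D(D-3)+1$~ & $0$ & $0$\\
rigid solutions exist & yes & yes & yes & no
\end{tabular}
\end{center}
The entry for $c=1$ drops by one if the image of the vielbein is required to be null. In four dimensions the ranks $4,3,2,1,0$ thus give five phases with $2,3,0,0,0$ degrees of freedom. The count of \cite{sengupta} is that of the second phase.

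We use the geometric approach to the Palatini-Cartan phase space developed for invertible fields by Canepa, Cattaneo, Schiavina and Tecchiolli \cite{ccs,cct}. The linear algebra in Sec.~\ref{evol} and the quotient of the connection in Sec.~\ref{alg} are known from there. We rederive what we need.

The next section solves the corank-one phase and finds when its Hamiltonian constraint can be removed globally. Higher coranks are treated after that. We then prove rigidity and determine which degenerate data can evolve into Einstein spacetimes. The last section collects the conclusions.

\section{Hamiltonian theory in the corank-one phase}

Let spacetime be oriented and of dimension $D=n+1\geq4$. The vielbein $e^I$ is a one-form with values in an oriented, time-oriented vector bundle $\mathcal V$ of rank $D$ with Lorentzian metric $\eta$. The metric connection $\omega$ has curvature $F^{IJ}$ and torsion $T^I=d_\omega e^I$. All fields are smooth, and wedge products are implicit. By the causal type of $e$ we mean that of its image in $\mathcal V$. Define
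\begin{equation}
B_{I_1\dots I_m}=\frac{1}{(D-m)!}\,\epsilon_{I_1\dots I_mJ_1\dots J_{D-m}}\,e^{J_1}\cdots e^{J_{D-m}},
\end{equation}
so that $\delta B_{I_1\dots I_m}=\delta e^JB_{I_1\dots I_mJ}$. The Lagrangian $\frac12F^{IJ}B_{IJ}-\Lambda B$ gives the field equations
\begin{equation}\label{eom}
G_{IJ}\equiv d_\omega B_{IJ}=T^KB_{IJK}=0,\qquad C_K\equiv\tfrac12F^{IJ}B_{IJK}-\Lambda B_K=0,
\end{equation}
and, on a slice $\Sigma$, the symplectic potential
\begin{equation}\label{theta}
\Theta=\frac12\int_\Sigma\delta\omega^{IJ}B_{IJ}.
\end{equation}
For invertible $e$, the first equation is equivalent to $T=0$ and the second is then Einstein's equation.

We take $\Sigma$ connected, oriented and transverse to $\ker e$, and we discard boundary terms. The canonical data are the variables on which $\delta\Theta$ depends. The number of local degrees of freedom is half the number of free functions of $n$ variables in these data, modulo gauge. For independent constraints this is Dirac's count.

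One elementary fact will be used repeatedly. Let $\theta^i$ be a basis of one-forms on a space of dimension at least two, and let $b_{i\dots}$ be built from it as $B_{I\dots}$ is built from $e$. Then
\begin{equation}\label{id}
\theta^lb_{ij}=\delta^l_jb_i-\delta^l_ib_j,\qquad \theta^l\theta^mb_{ij}=(\delta^l_i\delta^m_j-\delta^l_j\delta^m_i)\,b .
\end{equation}
For one-forms $X^k=X^k{}_l\theta^l$ we get $X^kb_{jk}=X^k{}_kb_j-X^k{}_jb_k$. If this vanishes, then $X^k{}_j=\delta^k_j\operatorname{tr}X$, and the trace of this relation gives $\operatorname{tr}X=0$. Hence
\begin{equation}\label{inj}
X^kb_{jk}=0\ \text{ for all }j\quad\Longrightarrow\quad X=0 .
\end{equation}

\subsection{Constraints and time evolution}\label{evol}

At corank one, $\ker e$ is a line field. Straightening it, which is always possible locally, we work on $I\times\Sigma$ with $e_t=0$. We also choose the gauge $\omega_t=0$. The equations (\ref{eom}) split into their pullbacks to the slices, which are the constraints, and the evolution equations
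\begin{equation}\label{ev}
\dot e^KB_{IJK}=0,\qquad \dot\omega^{IJ}B_{IJK}=0 .
\end{equation}

Choose a unimodular frame $(v_0,v_1,\dots,v_n)$ of $\mathcal V$ in which the $v_i$ span the image of $e$. This frame need not be orthonormal, so the image may be spacelike, timelike or null, and its type may vary. We have $e^0=0$, the $e^i$ form a coframe of $\Sigma$, and $q_{ij}=\eta(v_i,v_j)$ is the induced metric. With $b$ built from the $e^i$, we have $B_{0i\dots}=b_{i\dots}$, and every $B$ without an index $0$ vanishes. The constraints are
\begin{equation}\label{con}
G_{ij}=T^0b_{ij},\qquad G_{0j}=T^kb_{jk},\qquad C_k=F^{0j}b_{jk},\qquad C_0=\tfrac12F^{ij}b_{ij}-\Lambda b .
\end{equation}

Suppose that one-forms $X^K$ on $\Sigma$ satisfy $X^KB_{IJK}=0$. Then $X^0b_{ij}=0$ and $X^kb_{jk}=0$, so $X=0$ by (\ref{id}) and (\ref{inj}). This gives $\dot e=0$. The same algebra applies at a single point: contracting $G_{IJ}=0$ with a kernel vector shows that
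\begin{equation}\label{ivT}
i_vT=0\quad\text{for }v\in\ker e,\ \text{at any point where }c=1 .
\end{equation}

Similarly, $\nu^{IJ}B_{IJK}=0$ means $\nu^{0j}b_{jk}=0$ and $\nu^{ij}b_{ij}=0$. Its solutions form the bundle
\begin{equation}\label{N}
\mathcal N=\{\nu:\ \nu^{0j}=0,\ \ \nu^{ij}=\nu^{ij}{}_le^l,\ \ \nu^{ij}{}_j=0\},
\end{equation}
of rank $n(n+1)(n-2)/2$. For $n=3$ it consists of the fields $\nu^{ij}{}_l=\epsilon^{ijk}N_{kl}$, with $N$ symmetric, of \cite{kaul1,sengupta}. The evolution equations therefore say exactly that $\dot e=0$ and $\dot\omega\in\mathcal N$.

\subsection{Torsional freedom and constraint algebra}\label{alg}

Fix a time-independent reference connection $\omega_*$ and put
\begin{equation}
p_K=\tfrac12(\omega-\omega_*)^{IJ}B_{IJK}.
\end{equation}
The connection has $n^2(n+1)/2$ components on $\Sigma$. Subtracting the rank of $\mathcal N$ leaves $n(n+1)$, which is the number of components of $p$. So $p$ is unrestricted, and it determines $\omega$ modulo $\mathcal N$. Up to a total variation, $\Theta=\int\delta e^Kp_K$. Thus $(e,p)$ are $n(n+1)$ canonical pairs, and shifts $\omega\to\omega+\nu$ with $\nu\in\mathcal N$ are null directions of $\delta\Theta$.

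Consider how the constraints change under such a shift. We have $\Delta T^0=0$ and $\Delta T^k=\nu^{kl}q_{lm}e^m$. By (\ref{id}),
\begin{equation}\label{dG}
\Delta G_{ij}=0,\qquad \Delta G_{0j}=q_{jl}\,\nu^{lk}{}_k\,b=0 .
\end{equation}
Differentiating $\nu^{IJ}B_{IJK}=0$ gives $(d_\omega\nu^{IJ})B_{IJK}=\nu^{IJ}T^LB_{IJKL}$. The change of $C_K$ therefore contains no derivative of $\nu$:
\begin{equation}
\Delta C_K=\tfrac12\nu^{IJ}T^LB_{IJKL}+\tfrac12\nu^I{}_L\nu^{LJ}B_{IJK}.
\end{equation}
For $K=k$ the quadratic term vanishes and the linear term involves only $T^0$, which is zero when $G_{ij}=0$. On the surface $G=0$ we thus obtain
\begin{equation}\label{dC}
\Delta C_k=0,\qquad \Delta C_0=\tfrac12\nu^{ij}T^lb_{ijl}+\tfrac12Q(\nu)\,b,\qquad Q(\nu)\equiv q_{kl}\,\nu^{ki}{}_j\,\nu^{lj}{}_i .
\end{equation}

The conditions $G=0=C_k$ hence involve $(e,p)$ alone. To identify their action, evaluate (\ref{theta}) on a Lorentz transformation, $\delta\omega=d_\omega\lambda$, and on a covariant diffeomorphism of $\Sigma$, $\delta\omega=i_\xi F$. The results are $-\frac12\int\lambda^{IJ}G_{IJ}$ and $-\int e^k(\xi)C_k$. The second follows by contracting $\xi$ with $F^{IJ}B_{IJ}$, which vanishes on $\Sigma$ by degree. Since $\Theta$ is invariant under these transformations, $G$ and $C_k$ are their generators and form a first-class system.

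We conclude that \emph{a corank-one solution consists of a time-independent pair $(e,p)$ satisfying $G=0=C_k$, together with an arbitrary smooth curve of connections that have this $p$ and obey $C_0=0$. The last condition is a pointwise quadratic equation for $\nu$.}

\subsection{Time-gauge constraints}

If the image is nowhere null, take $v_0$ to be its unit normal, with $\eta_{00}=\varsigma$. Here $\varsigma=-1$ for a spacelike image and $\varsigma=+1$ for a timelike one. Write $\omega^{0j}=K^j{}_le^l$, and let $\Gamma$ be the Levi-Civita connection of $q$.

The constraint $T^0=0$ makes $K_{jl}$ symmetric. The computation in (\ref{dG}) shows that $G_{0j}=0$ holds exactly when $\omega^{ij}-\Gamma^{ij}$ is traceless. Thus $\omega^{ij}=\Gamma^{ij}+\nu^{ij}$ with $\nu\in\mathcal N$, and $T=0$ at $\nu=0$. At $\nu=0$ we also have $F^{0j}=d_\Gamma K^j$ and $F^{ij}=R^{ij}-\varsigma K^iK^j$. Equations (\ref{con}) and (\ref{dC}) then give
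\begin{align}
C_k&=(\nabla_jK^j{}_k-\nabla_kK)\,b,\qquad C_0=\big(\rho+\tfrac12Q(\nu)\big)\,b,\label{adm}\\
2\rho&\equiv R-\varsigma\,(K^2-K_{ij}K^{ij})-2\Lambda .\label{rho}
\end{align}
The potential becomes $\int\delta K^jb_j$. Up to a total variation, this is
\begin{equation}
\Theta=\int\pi^{ab}\delta q_{ab},\qquad \pi^{ab}=\tfrac12\sqrt{|q|}\,(K^{ab}-Kq^{ab}).
\end{equation}
These are the ADM variables with the usual momentum constraint. For spacelike data, $\rho$ is the ADM energy density, which vanishes in vacuum Einstein gravity.

\subsection{Removal of the Hamiltonian constraint: an obstruction in five dimensions}\label{remove}

The constraint $C_0$ places no condition on $(e,p)$ provided that it has a smooth real solution $\nu$. We first check this locally, for any causal type.

The image of $e$ always contains a spacelike vector, so we can choose $q_{11}=1$. Start from any connection satisfying $G=0=C_k$, and shift it by
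\begin{equation}\label{ab}
\nu^{12}=-\nu^{21}=\alpha\,e^3,\qquad \nu^{13}=-\nu^{31}=\beta\,e^2 .
\end{equation}
This lies in $\mathcal N$ and has $Q=2\alpha\beta$, whatever the other components of $q$. By (\ref{dC}),
\begin{equation}
C_0=(\ell_0+\ell_1\alpha+\ell_2\beta+\alpha\beta)\,b
\end{equation}
with smooth coefficients. It vanishes for $\alpha=1-\ell_2$ and $\beta=-\ell_0-\ell_1\alpha$. At this solution $\del C_0/\del\beta=b\neq0$, so the constraint is regular. By (\ref{dC}), a nonzero derivative also implies $T\neq0$ at every point.

We turn to the global problem for spacelike data. Decompose $\nu_{ijl}=a_{ijl}+h_{ijl}$, where $a$ is totally antisymmetric and $h$ has vanishing cyclic sum. In an orthonormal frame $Q=\nu_{kij}\nu_{kji}$. The mixed terms vanish, $Q(a)=-|a|^2$, and contracting the cyclic identity with $h$ gives $|h|^2=2Q(h)$. The constraint is therefore
\begin{equation}\label{ah}
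|a|^2-\tfrac12|h|^2=2\rho .
\end{equation}
The field $a$ is a section of a bundle of rank $\binom n3$, and $h$ is a section of one of rank $n(n^2-4)/3$.

A vector bundle whose rank exceeds the dimension of its base has a nowhere vanishing section \cite{steenrod}. Since $n(n^2-4)/3>n$, there is a unit section $\hat h$. Given any three-form with $|a|^2>2\rho$ everywhere, we then solve (\ref{ah}) smoothly by
\begin{equation}
h=\sqrt{2(|a|^2-2\rho)}\;\hat h .
\end{equation}
A nowhere vanishing three-form can always be rescaled to satisfy this inequality. For $n=3$ the volume form is such a three-form. For $n\geq5$ one exists because $\binom n3>n$.

For $n=4$, three-forms are dual to vector fields. A connected manifold without boundary has a nowhere vanishing vector field unless it is closed with Euler characteristic $\chi\neq0$. In that case it has one whose only zero is at any prescribed point \cite{steenrod}. Suppose that $\Sigma$ is closed with $\chi\neq0$.
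\begin{itemize}
\item If $\rho>0$ everywhere, (\ref{ah}) requires $a\neq0$ everywhere, which is impossible.
\item If $\rho<0$ somewhere, place the zero of $a$ there. Then $|a|$ is bounded below on the compact set $\{\rho\geq0\}$, and a large constant multiple of $a$ satisfies $|a|^2>2\rho$ everywhere.
\end{itemize}

Hence \emph{the Hamiltonian constraint can be removed locally for every causal type. For spacelike data it can be removed globally, unless $D=5$ and $\Sigma$ is closed with $\chi\neq0$. In that case it excludes all data with $\rho>0$ everywhere and admits all data with $\rho<0$ somewhere.}

For example, the round $S^n$ with $K=0=\Lambda$ gives a corank-one solution for every $n\geq3$ except $n=4$. We do not decide the borderline five-dimensional case in which $\rho$ is non-negative and has zeros.

\subsection{Degrees of freedom: the discontinuity in any dimension}

The admissible $\nu$ evolve arbitrarily and do not enter the symplectic form. We identify all of them, ignoring the discrete label of their connected component. What remains is $n(n+1)$ canonical pairs with $n(n+1)/2+n$ first-class constraints.

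These constraints are independent at generic data, namely those for which $q$ has no local Killing field. Indeed, a combination of the generators that fixes $e$ has $\mathcal L_\xi q=0$, and so $\xi=0$. Its Lorentz part then annihilates a hyperplane, and an antisymmetric matrix of rank at most one is zero. The number of local degrees of freedom is therefore
\begin{equation}\label{count}
n(n+1)-\frac{n(n+1)}2-n=\frac{(D-1)(D-2)}{2}=\frac{D(D-3)}2+1 .
\end{equation}

Requiring a null image adds the constraint $\det q=0$. It is regular, since a null hyperplane has exactly one degenerate direction. It is first class, since Lorentz transformations and diffeomorphisms preserve it. It is independent of the other constraints, since its flow moves $p$ and leaves $e$ fixed.

Thus \emph{the corank-one phase has exactly one more local degree of freedom than Einstein gravity in every $D\geq4$. Its everywhere null subsector has $D(D-3)/2$.}

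For $D=4$ and a spacelike image, the phase space is the ADM one with only the momentum constraint, with no further global restriction. Restore the triad rotations and apply Barbero's canonical transformation $A^i_a=\Gamma^i_a(E)+K^i_a$ \cite{barbero}. The constraints become $\mathcal D_aE^a_i=0$ and $E^b_iF^i_{ab}(A)=0$. These are the constraints of the Husain-Kucha\v{r} model with nondegenerate triad \cite{hk}, which settles the first question of \cite{sengupta}.

The case of a degenerate triad and nonvanishing lapse in \cite{sengupta} is also covered when the triad has rank two. It is a corank-one vielbein with timelike image, sliced along its kernel, and transverse slices give the count (\ref{count}). Triads of lower rank belong to the next section.

\section{Hamiltonian gravity at higher corank}

For $c\geq3$ the forms $B_{IJ}$ contain more vielbeins than the rank, and so they vanish. Then $\Theta=0$ and there are no canonical data.

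Now let $c=2$ and $r=D-2$, and let the causal type be constant. The type is locally constant on a dense open set in any case. A local Lorentz transformation makes the image a fixed subspace, spanned by constant vectors $v_1,\dots,v_r$. Then
\begin{equation}
B_{IJ}=u_{IJ}\,\sigma,\qquad \sigma=e^1\cdots e^r,\qquad u_{IJ}=\epsilon_{IJ1\dots r}.
\end{equation}
Regard the constant $u$ as an element of the Lorentz algebra, with invariant pairing $\langle X,Y\rangle=\frac12X_{IJ}Y^{IJ}$. With $A=\langle u,\omega\rangle$,
\begin{equation}
\Theta=\int_\Sigma\delta A\;\sigma,\qquad G=u\,d\sigma+[\omega,u]\,\sigma,\qquad C_j=\langle u,F\rangle\,\sigma_j\quad(j\leq r),
\end{equation}
where $\sigma_j=(-1)^{j-1}e^1\cdots\widehat{e^j}\cdots e^r$. The canonical data are thus $(\sigma,A)$.

If the image is not null, then $\langle u,u\rangle\neq0$, and pairing $G=0$ with $u$ gives $d\sigma=0$.

If the image is null, then $u=l\wedge m$, with $l$ null and $m$ a unit vector orthogonal to it. There is a boost generator $z$ that preserves the image and satisfies $[z,u]=u$. The component of $G=0$ along $u$ gives $d\sigma=\mu\,\sigma$ for some one-form $\mu$. By the Frobenius theorem, $\sigma$ is locally a positive multiple of a closed form. A local boost generated by $z$ removes the multiple.

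In both cases $\sigma$ is now closed, decomposable and nowhere zero. There are therefore local coordinates $(x^1,\dots,x^r,y^1,y^2)$ in which $\sigma=dx^1\cdots dx^r$. The rest of $G=0$ says that
\begin{equation}\label{comm}
[\omega(v),u]=0\quad\text{for }v\in\ker e .
\end{equation}

Contracting $C_j=0$ with $v$ gives $(i_v\langle u,F\rangle)\,\sigma_j=0$ for all $j$. As $r\geq2$, this forces $i_v\langle u,F\rangle=0$. The commutator term in $F$ contributes $\langle u,[\omega(v),\omega]\rangle=\langle[u,\omega(v)],\omega\rangle$, which vanishes by (\ref{comm}). Hence $i_vdA=0$, and $dA$ is a closed two-form in the variables $x$ alone.

In the non-null case it follows that $A=a_j(x)dx^j+d\lambda$ locally, and a gauge transformation generated by $u$ removes $d\lambda$. In the null case we already have
\begin{equation}
A(v)=\langle[z,u],\omega(v)\rangle=\langle z,[u,\omega(v)]\rangle=0,
\end{equation}
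which together with $i_vdA=0$ gives $A=a_j(x)dx^j$.

Every corank-two solution is thus locally gauge equivalent to one with
\begin{equation}
\sigma=dx^1\cdots dx^{D-2},\qquad A=a_j(x^1,\dots,x^{D-2})\,dx^j .
\end{equation}
No free function of $D-1$ variables remains in the canonical data. We conclude that \emph{there are no local degrees of freedom at any corank $c\geq2$.} This does not exclude global observables.

As a check in the non-null case, let $E^a$ be the vector density dual to $\sigma$ on $\Sigma$. The $n$ pairs $(A_a,E^a)$ obey $\del_aE^a=0$ and $E^a\del_{[a}A_{b]}=0$. These are $1+(n-1)$ constraints, so Dirac's count is also zero.

\section{Rigidity: five phases of gravity}

The counts above were made at fixed rank. We now find when the field equations themselves prevent the rank from changing under a small perturbation.

The equations (\ref{eom}) are algebraic in the values of $(e,T,F)$ at a point, and $C^1$ closeness of $(e,\omega)$ implies closeness of these values. The rank of $e$ cannot drop under a small perturbation. If rigidity fails on a compact set, there is therefore a sequence of algebraic solutions $(e',T',F')$ of higher rank that converges to the value $(e,T,F)$ at some point of the set. We exclude such a sequence under a simple condition for each $c\leq4$. For $c=0$ there is nothing to prove.

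In the examples, $x^j$ with $j\leq r=D-c$ and $y^\alpha$ are coordinates on $\mathbb R^D$. The internal directions are labelled $j$ and $\alpha$ correspondingly. Unlisted components vanish, and $\Lambda$ is arbitrary.

\emph{Corank one.} An invertible $e'$ has $T'=0$. So $T\neq0$ suffices. By Sec.~\ref{remove}, all corank-one canonical data locally have a representative of this kind. An example with spacelike image is
\begin{equation}
e^j=dx^j,\qquad \omega^{12}=dx^3,\qquad \omega^{13}=\Lambda\,dx^2 .
\end{equation}

\emph{Corank two.} Either $e'$ is invertible and $T'=0$, or it has corank one and (\ref{ivT}) holds. Passing to the limit, with normalized kernel vectors in the second case, we find a nonzero $v\in\ker e$ with $i_vT=0$. So it suffices that $v\mapsto i_vT$ be injective on $\ker e$. An example is
\begin{equation}
e^1=dx^1+y^1dx^2,\qquad e^2=dx^2+y^2e^1,\qquad e^j=dx^j\ \ (j\geq3),\qquad \omega=0 .
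\end{equation}
Here $B_{IJ}$ is constant, $B_K=0$ and $F=0$, so (\ref{eom}) holds. We have $i_vT^1=v^1dx^2$ and $i_vT^2=v^2e^1+v^1y^2dx^2$, which vanish together only for $v=0$.

For the next two cases, note that (\ref{eom}) involves $\epsilon$ but not $\eta$. We may therefore use any unimodular internal basis. Choose bases in which $e^j=\theta^j$ and $e^\alpha=0$. By block Gaussian elimination, there are bases converging to these in which
\begin{equation}
e'^j=\theta^j,\qquad e'^\alpha=s^\alpha\equiv s^\alpha{}_\beta\,\theta^\beta,\qquad s\to0 .
\end{equation}
The rank of $e'$ exceeds that of $e$ exactly when the $c\times c$ matrix $s$ is nonzero. A vertical bar below denotes restriction to the $c$ directions annihilated by the $\theta^j$.

\emph{Corank three.} Suppose that for some vector $w$ the map $v\mapsto T(w,v)$ from $\ker e$ to $\mathcal V/\operatorname{im}e$ is invertible. Then $w\notin\ker e$, and we take it as the basis vector dual to $\theta^1$. For $e'$ we have
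\[
B_{1\alpha\beta}=\pm\epsilon_{\alpha\beta\gamma}s^\gamma\theta^2\cdots\theta^r,\qquad B_{1\alpha j}=O(|s|^2).
\]
The part of $G_{1\alpha}=0$ that contains all of $\theta^1,\dots,\theta^r$ is therefore
\begin{equation}
\epsilon_{\alpha\beta\gamma}\,Y^\beta s^\gamma=O(|s|^2),\qquad Y^\beta=(i_wT'^\beta)\big| .
\end{equation}
The $Y^\beta$ converge to a basis of one-forms in three dimensions. By (\ref{inj}), the left side is an injective linear function of $s$, uniformly along the sequence. Hence $|s|\leq\text{const}\,|s|^2$, and $s=0$ eventually. An example is
\begin{equation}
e^j=dx^j,\qquad e^\alpha=y^\alpha dx^1,\qquad \omega=0 .
\end{equation}
It solves (\ref{eom}) because $B_{IJ}$, $B_K$ and $F$ vanish. Since $T^\alpha=dy^\alpha dx^1$, the condition holds with $w=\del/\del x^1$.

\emph{Corank four.} Now $B_{IJK}$ and $B_K$ vanish, so every configuration of this rank is a solution. For $e'$, the only $B_{IJ\alpha}$ of first order in $s$ are $B_{\gamma\delta\alpha}=\pm\epsilon_{\alpha\beta\gamma\delta}s^\beta\theta^1\cdots\theta^r$, and $B_\alpha=O(|s|^3)$. The equation $C_\alpha=0$ gives
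\begin{equation}\label{c4}
\epsilon_{\alpha\beta\gamma\delta}\,s^\beta F'^{\gamma\delta}\big|=O(|s|^2).
\end{equation}
If the left side, evaluated with $F$, is injective in $s$, we again obtain $s=0$ eventually. An example near $y=0$ is
\begin{equation}
e^j=dx^j,\qquad \omega^{\alpha\beta}=\tfrac12(y^\alpha dy^\beta-y^\beta dy^\alpha).
\end{equation}
At $y=0$ it has $F^{\gamma\delta}=dy^\gamma dy^\delta$. The left side of (\ref{c4}) is then $2s^\beta b_{\alpha\beta}$, which is injective by (\ref{inj}). Injectivity persists for small $y$.

\emph{Corank five or more.} Near any point, choose a one-form $\varphi$ outside the span of the $e^I$ and a section $v$ outside the image of $e$. The field $e+\varepsilon\varphi v$ has corank $c-1\geq4$ there, so it is a solution with the same connection. As $\varepsilon$ is arbitrarily small, no solution with $c\geq5$ is rigid.

We conclude that \emph{for every $D\geq4$ and every $\Lambda$, rigid solutions of constant corank exist exactly for $c=0,1,2,3,4$.} Near a rigid solution, fixing the rank is no restriction. The counts of the previous sections therefore describe open sets of solutions of the unrestricted theory.

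\section{Passage to the Einsteinian phase}

Rigidity concerns perturbations of a solution. It remains to ask whether one solution can be degenerate at early times and invertible later.

Consider any solution on $I\times\Sigma$ whose pullback to each slice is injective and spacelike. Use the time gauge and coordinates with zero shift, so that $e^0=N\,dt$ and $e^i_t=0$. The lapse $N$ may vanish on any closed set. The constraints are pullbacks of (\ref{eom}), so (\ref{adm}) holds on every slice.

Where $N\neq0$ the torsion vanishes, so $\nu=0$ and $\rho=0$. On the interior of $\{N=0\}$ the solution has corank one, so $q$ and $K$ are independent of time by Sec.~\ref{evol}. Thus $\del_t\rho=0$ on both of these open sets, and their union is dense. By continuity,
\begin{equation}\label{cons}
N\rho=0,\qquad \del_t\rho=0\qquad\text{everywhere.}
\end{equation}
If the line through $x\in\Sigma$ ever meets the invertible region, then $\rho$ vanishes near $x$ at that time. By (\ref{cons}) it vanishes near $x$ at all times.

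For the converse, take spacelike data satisfying $G=0=C_K$, with $\rho=0$ on a ball $U$ around $x_0$. Let $U'$ be a smaller ball around $x_0$, with compact closure in $U$. We construct a solution in two steps.

First we switch off the torsion. Let $\psi$ have compact support in $U$ and equal $1$ on $U'$. Let $g(t)$ rise smoothly from $0$ at $t=0$ to $1$ before $t=1$. Keep $q$ and $K$ fixed and put
\begin{equation}
\nu(t)=\big(1-g(t)\psi(x)\big)\,\nu(0).
\end{equation}
Since $Q(\nu(0))=0$ on $U$ and $Q$ is homogeneous, $C_0=0$ at all times. By Sec.~\ref{alg} this is a corank-one solution. Near $t=1$ it is static and torsion-free on $U'$.

Next we use the local existence theorem for Einstein's equations \cite{cb}: smooth data that satisfy the vacuum constraints with cosmological constant have a smooth vacuum development. Our $(q,K)$ satisfy these constraints on $U$. In Gaussian coordinates, the development contains a region $(-\tau_0,\tau_0)\times U'$. Its vielbein and Levi-Civita connection can be chosen to pull back at $\tau=0$ to our torsion-free data.

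Following the pullback construction of \cite{horowitz,bj}, pull these fields back by
\begin{equation}
(t,x)\longmapsto\big(\tau=f(t)\phi(x),\ x\big).
\end{equation}
Here $\phi$ has compact support in $U'$ and equals $1$ near $x_0$. The smooth function $f$ vanishes for $t\leq1$, has $f'>0$ for $t>1$, and stays small enough that the slices remain spacelike. The equations (\ref{eom}) are preserved under pullback by any smooth map. Near $t=1$ and for $t\leq1$, and also outside the support of $\phi$, the pullback equals the static solution, so the two join smoothly. The resulting vielbein is invertible near $x_0$ for $t>1$.

Hence \emph{among solutions with spacelike slices, the points of a corank-one region that can evolve into the Einsteinian phase are exactly the interior points of the set $\{\rho=0\}$.} This answers the second question of \cite{sengupta} at the classical level.

\section{Conclusions}

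First-order gravity has five rigid phases in every dimension $D\geq4$, labelled by the coranks $0$ to $4$. The number of local degrees of freedom rises by one from corank zero to corank one, and it is zero at all higher coranks. The discontinuity found in \cite{sengupta} is the four-dimensional instance of the first step. Because of rigidity, it is a property of the unrestricted field equations.

At corank one, the Hamiltonian constraint is a pointwise quadratic equation for the torsion. Its removal is a question about sections of vector bundles, and for spacelike data it can fail only in five dimensions. In four dimensions the remaining phase space is that of the Husain-Kucha\v{r} model, obtained here from exact solutions of the Lorentzian theory.

The density $\rho$, which Einstein gravity sets to zero, is conserved even when the lapse vanishes on part of spacetime. A region with $\rho\neq0$ therefore stays degenerate for as long as the slices remain spacelike and nondegenerate. We have not treated transitions through the higher coranks. Whether these, or quantum effects, can change $\rho$ remains open.

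\end{document}
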